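# Optimal precision of qubit ensemble synchronization at a given driving power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately one pulse of duration $\tau$ and root-mean-square amplitude $A$ can excite all qubits in an inhomogeneously broadened line of half-width $\Delta$. The least worst-case error over all pulse shapes is $e^{-\Gamma\tau}$ up to a polynomial factor, where $\Gamma(A,\Delta)$ is an explicit elliptic integral. Reducing the error to $O(\delta^{2N})$ in the detuning $\delta$ requires $A\tau=2N+O(1)$, and real envelopes attain this value. We also find the optimal decay rate, and the sharp cost of order $N$, for every superposition state and every single-qubit gate.

## I. Introduction

Ensembles of superconducting qubits, color centers and donor spins have a spread of transition frequencies. A common drive therefore rotates different qubits differently, which limits their use in memories and sensors. Pulse shaping can compensate for the spread, but it costs time and microwave power. Decoherence limits the first and heating limits the second.

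Arbitrarily good compensation is possible when these resources are unrestricted [2,3]. Its optimal cost has been studied mostly by numerical search or at low orders. Kobzar *et al.* mapped the limits of broadband pulses numerically [4]. Van Damme *et al.* used the Pontryagin principle to find energy- and time-optimal inversions that cancel up to three orders of detuning [5]. Cao *et al.* computed fast gates that cancel up to four [6]. The analytical speed limits of Refs. [7] concern first-order errors. Optimal composite pulses of arbitrary order are known for a different error, that of the pulse amplitude [8].

Our starting point is the work of Remizov, Shapiro and Rubtsov [1]. They optimized envelopes made of $N\le4$ sine functions and fitted the residual ground-state population by

$$n_0\approx34\,(0.16\,\delta/\Omega)^{2N},\qquad \Omega=\pi/\tau. \tag{1}$$

Here we replace this fit by bounds that hold for all envelopes, together with constructions that match them. We obtain the power needed at every order $N$, and show that the best precision over a whole line is set by the rate

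$$\Gamma(A,\Delta)=\int_0^A\sqrt{\frac{A^2-\xi^2}{\Delta^2+\xi^2}}\,d\xi=\sqrt{A^2+\Delta^2}\,[K(k)-E(k)]. \tag{2}$$

Here $K$ and $E$ are the complete elliptic integrals of modulus $k=A/\sqrt{A^2+\Delta^2}$. We then solve both problems for arbitrary target states and gates. To our knowledge these sharp laws are new.

Several tools are borrowed. The trace formula for the pulse energy comes from inverse scattering [9] and is established in pulse design [10]. The synthesis step uses the Shinnar–Le Roux recursion [11]; related descriptions of time-limited pulses appear in Refs. [12]. The polynomial analogue of our order-$N$ extremal problem, including its reduction to a real problem, is due to Lachance, Saff and Varga [13]. Building a rotation from a state transfer of half the duration is an idea of Luy *et al.* [14].

## II. Definitions

We use the model of Ref. [1]: independent qubits without decoherence. In the rotating frame and the basis $(|g\rangle,|e\rangle)$,

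$$H=\frac12\begin{pmatrix}-\delta&\overline{f(t)}\\ f(t)&\delta\end{pmatrix},\qquad A^2=\frac1\tau\int_0^\tau|f|^2dt. \tag{3}$$

A pulse is any complex square-integrable $f$ on $(0,\tau)$, and $U$ is its propagator. The errors of inversion, of preparing a state $\chi$, and of a gate $V\in SU(2)$ are, respectively,

$$n_0=|\langle g|U|g\rangle|^2,\qquad 1-|\langle\chi|U|g\rangle|^2,\qquad 1-\tfrac14|\mathrm{tr}\,V^\dagger U|^2. \tag{4}$$

A pulse has *order* $N\ge1$ if its error is $O(\delta^{2N})$. The rectangular $\pi$-pulse has order 1. For each target we study two quantities:

- $A_N$ is the least rms amplitude of a pulse of order $N$.
- $\epsilon_*$ is the least worst-case error on $|\delta|\le\Delta$ among pulses of rms amplitude at most $A$.

From now on time is measured in units of $\tau$. Put

$$z=-\frac{\delta\tau}2,\quad B=\frac{\Delta\tau}2,\quad q(t)=\frac\tau2\overline{f(\tau t)},\quad W=\int_0^1|q|^2dt=\Big(\frac{A\tau}2\Big)^2. \tag{5}$$

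We call $W$ the energy and allow complex $z=x+iy$. With $F^\#(z)=\overline{F(\bar z)}$,

$$i\dot U=\begin{pmatrix}z&q\\ \bar q&-z\end{pmatrix}U,\qquad U=\begin{pmatrix}a&-b^\#\\ b&a^\#\end{pmatrix},\qquad aa^\#+bb^\#=1. \tag{6}$$

Functions without a time argument are taken at $t=1$. Weak $L^2$ convergence of $q$ implies locally uniform convergence of $U(z)$, term by term in the Dyson series. Hence the minima above are attained whenever the constraints can be met.

Let $\mathcal B_\nu$ be the class of entire functions of exponential type at most $\nu$ with modulus at most 1 on the real axis. They obey $|F(z)|\le e^{\nu|y|}$. A bounded analytic function in the upper half-plane $\mathbb C_+$ is *outer* if its log-modulus is the Poisson integral of its boundary values. We use two classical facts [15].

**(F1)** A nonzero $R\in\mathcal B_{2\nu}$ that is nonnegative on the real axis equals $FF^\#$, with $F\in\mathcal B_\nu$ and $e^{i\nu z}F$ outer. This *outer factor* is unique up to a constant phase (Fejér–Riesz–Akhiezer).

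**(F2)** If $F\in\mathcal B_1$ is real on the real axis, then $F^2+F'^2\le1$ there (Duffin–Schaeffer).

## III. Non-perturbative solution

### A. Energy of a pulse

The anti-Hermitian part of the Hamiltonian in (6) has norm $|y|$. Thus $\|U(t,z)\|\le e^{|y|t}$, and $a,b\in\mathcal B_1$. At $z=iy$, the functions $\alpha=e^{-yt}a(t)$ and $\beta=e^{-yt}b(t)$ satisfy

$$\alpha=1-i\int_0^tq\beta\,dt',\qquad \beta=-i\int_0^te^{-2y(t-t')}\bar q\alpha\,dt'.$$

Since $|\alpha|\le1$, Young's inequality gives $\|\beta\|_2\le\sqrt W/2y$, so $|\alpha-1|\le W/2y$. As $y\to\infty$, it follows that $2y\beta\to-i\bar q$ in $L^2$. Cauchy–Schwarz gives $\beta(1)=o(y^{-1/2})$. The same estimate holds for $b^\#$, because $U^T$ is the propagator of $\bar q(1-t)$. Using also $a^\#=(1-bb^\#)/a$, we obtain at $z=iy$

$$e^{-y}a=1-\frac W{2y}+o(y^{-1}),\qquad e^{-y}b,\ e^{-y}b^\#=o(y^{-1/2}),\qquad e^{-y}a^\#=o(y^{-1}). \tag{7}$$

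Now take any $a\in\mathcal B_1$ with $e^{-y}a(iy)\to1$, and let $\lambda_j$ be its zeros in $\mathbb C_+$. The bounded function $e^{iz}a$ is entire and tends to 1 along the imaginary axis, so it has no singular inner factor. Therefore

$$-2y\ln|e^{-y}a(iy)|=-\frac1\pi\int\frac{y^2\ln|a(x)|^2}{x^2+y^2}dx+\sum_jy\ln\Big(1+\frac{4y\,\mathrm{Im}\,\lambda_j}{|iy-\lambda_j|^2}\Big).$$

Let $y\to\infty$. The integral converges monotonically. For the sum we use dominated convergence if $\sum\mathrm{Im}\,\lambda_j<\infty$, and Fatou's lemma otherwise. The limit is the trace formula

$$\mathcal W(a)=J(|a|^2)+4\sum_j\mathrm{Im}\,\lambda_j,\qquad J(R)=-\frac1\pi\int_{-\infty}^\infty\ln R\,dx. \tag{8}$$

For a pulse, (7) shows that $\mathcal W(a)=W$.

### B. Synthesis of a pulse

Suppose that $a,b\in\mathcal B_1$ satisfy

$$aa^\#+bb^\#=1,\qquad e^{-y}a(iy)\to1,\qquad \mathcal W(a)<\infty. \tag{9}$$

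We construct a pulse with these amplitudes.

Consider $n+1$ instantaneous kicks, that is, point masses $\gamma_j$ of $q$ at times $j/n$, with $|\gamma_j|<\pi/2$. They produce the amplitudes $e^{-iz}(P,Q)$. Here $P,Q$ are polynomials of degree at most $n$ in $\zeta=e^{2iz/n}$, and $P(0)=\prod\cos|\gamma_j|$.

Every such pair with $P(0)>0$ and $|P|^2+|Q|^2=1$ on $|\zeta|=1$ arises in this way [11]. Indeed, choose the last kick so that undoing it makes $Q(0)=0$. The highest coefficient of the identity $|P|^2+|Q|^2=1$ then forces $\deg P<n$. Divide $Q$ by $\zeta$ and repeat.

We choose $Q$ by Levitan's periodization of $F=e^{iz}b$:

$$Q_n(e^{2ix/n})=\sum_{l\in\mathbb Z}F(x+\pi nl)\frac{\sin^2(x/n)}{(x/n+\pi l)^2}.$$

Poisson summation shows that $Q_n$ is a polynomial of degree at most $n$. The weights are nonnegative and sum to 1. Hence $b_n=e^{-iz}Q_n\in\mathcal B_1$, and $b_n\to b$ on the real axis and therefore locally uniformly. Convexity of $-\ln(1-|F|^2)$ in $F$ gives

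$$-\frac1\pi\int_0^{\pi n}\ln(1-|b_n|^2)\,dx\le J(|a|^2).$$

Fix the first $L$ zeros $\lambda_j$, or all of them if there are fewer. By Hurwitz's theorem, $1-b_nb_n^\#$ has zeros $\lambda_{j,n}\to\lambda_j$. Choose a Fejér–Riesz factor $P_n$ of $1-|Q_n|^2$ with $P_n(0)>0$ whose zeros in the unit disk are exactly these $e^{2i\lambda_{j,n}/n}$. Jensen's formula yields

$$n\sum_j|\gamma_j|^2\le-2n\ln P_n(0)\le J(|a|^2)+4\sum_{j\le L}\mathrm{Im}\,\lambda_{j,n}.$$

Let $L$ grow sufficiently slowly with $n$, and spread each kick over an interval of length $1/n$. The resulting step functions have energy at most $\mathcal W(a)+o(1)$. Spreading changes the propagator by $O(1/n)$ on compact sets, since $\sum|\gamma_j|$ stays bounded.

A weak limit is thus a pulse on $(0,1)$ with energy at most $\mathcal W(a)$ and amplitudes $(\hat a,b)$. The function $\hat a$ has the same modulus as $a$ on the real axis and vanishes at every $\lambda_j$. By (8) it has no further zeros in $\mathbb C_+$, so $\hat a=a$. We have shown that **every pair satisfying (9) comes from a pulse of energy $\mathcal W(a)$.**

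In particular, let $R\in\mathcal B_2$ be nonnegative with $J(R)<\infty$. Take for $a$ and $b$ the outer factors of $R$ and $1-R$. With a suitable phase,

$$e^{iz}a(z)=\exp\Big[\frac1{2\pi i}\int\frac{\ln R(\xi)}{\xi-z}d\xi\Big], \tag{10}$$

so (9) holds. By (8), **the least energy that produces the profile $n_0=R$ is exactly $J(R)$.**

If $R$ is even, uniqueness in (F1) lets us choose the phase of $b$ so that $b^\#(-z)=-b(z)$. Then $Q_n$ has imaginary coefficients and $P_n$ has real ones. All the $\gamma_j$ are real, and so is the pulse.

Replacing $R(x)$ by $[R(x)+R(-x)]/2$ does not increase the convex functional $J$ or the worst-case error, and does not lower the order. **Real envelopes are therefore optimal for inversion.** Reference [5], which tabulates pulse areas, remarks that a second quadrature can help. At equal duration it cannot lower the energy.

### C. A bound on the excitation profile

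For $0\le B<X$ and $z\in\mathbb C_+$, define

$$u(z)=\mathrm{Im}\int_X^z\sqrt{\frac{\xi^2-X^2}{\xi^2-B^2}}\,d\xi,\qquad \kappa(x)=\sqrt{\frac{X^2-x^2}{x^2-B^2}},$$

where the first root tends to 1 at infinity. On the real axis, $u=0$ for $|x|\ge X$, and $u=-\int_{|x|}^X\kappa$ in the gaps $B<|x|<X$. For $B>0$ we have $u=-\Lambda$ on $[-B,B]$, where

$$\Lambda(X,B)=\int_B^X\kappa\,dx=X[K(k)-E(k)],\qquad \partial_X\Lambda=K(k)\le\frac\pi2+\ln\frac XB. \tag{11}$$

Here $k^2=1-B^2/X^2$. The equalities follow from the substitution $x^2=X^2(1-k^2\sin^2\varphi)$, and the inequality is Eq. 19.9.1 of Ref. [16]. For $B=0$ we have $u=X\ln|z|+O(1)$ near the origin.

The function $\tilde u=u-y$ vanishes at infinity and is the Poisson integral of $u|_{\mathbb R}$. Expanding the square root gives

$$\tilde u(iy)=-\frac{X^2-B^2}{2y}+O(y^{-3}),\qquad \frac2\pi\int|u(x)|\,dx=X^2-B^2. \tag{12}$$

Let $F\in\mathcal B_1$. Assume either that $B>0$ and $|F|\le e^{-\Lambda}$ on $[-B,B]$, or that $B=0$ and $F$ vanishes at the origin to order at least $X$.

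The integrand defining $u$ is imaginary in the gaps, so the extension $u(\bar z)=u(z)$ is harmonic across them. Thus $\ln|F|-u$ is subharmonic and bounded above in the plane cut along $[-B,B]$ and $|x|\ge X$. It is nonpositive on the cuts; for $B=0$ the origin is removable. The Phragmén–Lindelöf principle gives

$$\ln|F(z)|\le u(z). \tag{13}$$

### D. Profiles that nearly attain the bound

Put $w=X^2-B^2>0$. Suppose that $\psi$ is a nonzero real entire solution, even or odd, of

$$\psi''+\rho\psi=0,\qquad \rho=1-\frac w{z^2-B^2}. \tag{14}$$

It vanishes at $\pm B$. In $|\arg z|\le\pi/2$, Eq. (14) has two solutions with differentiable expansions $e_\pm=e^{\pm iz}[1\pm iw/2z+O(z^{-2})]$; see §2.7(ii) of Ref. [16]. Normalize $\psi=\frac12(e^{i\theta}e_++e^{-i\theta}e_-)$, with $\theta$ real and $\psi>0$ just to the right of $B$. By parity, $\psi$ has exponential type 1.

The Sonin function

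$$S=\psi'^2+\rho\psi^2,\qquad S'=\frac{2wx\psi^2}{(x^2-B^2)^2}, \tag{15}$$

is entire and increases to 1 on $x\ge0$. Hence $|\psi'|\le1$ wherever $\rho\ge0$. On $(B,X)$, where $\rho=-\kappa^2$, the function $\psi$ is increasing and convex, so $0\le\psi'\le\psi'(X)\le1$.

Thus $\psi'\in\mathcal B_1$, and (F2) gives $\psi'+i\psi''\in\mathcal B_1$. At $z=iy$ the latter function equals $e^y[1-w/2y+O(y^{-2})]$ up to a constant phase. By (8) and Sec. III B, there is a real pulse with

$$n_0=\psi'^2+\psi''^2,\qquad W\le w. \tag{16}$$

## IV. Results

### A. The $\pi$-pulse of arbitrary order $N$

For $B=0$ and $w=l(l+1)$, the entire solution of (14) is $\psi=zj_l(z)$, where $j_l$ is the spherical Bessel function. It has a zero of order $l+1$ at the origin. Taking $l=N+1$ in (16) gives a pulse of order $N$ with $W\le(N+1)(N+2)$.

For the lower bound, take any pulse of order $N$. We may assume it is real, so that $a(-x)=\overline{a(x)}$. Put

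$$F=\tfrac12[i^{N+1}a+(-i)^{N+1}a^\#],\qquad \psi=zj_N(z),\qquad h=\frac{\psi-F}{\psi'}.$$

The real function $F\in\mathcal B_1$ is $O(z^N)$ and has the parity of $N+1$. Hence it is $O(z^{N+1})$, and $h$ is odd and regular at the origin.

The remaining zeros $\pm x_j$ of $\psi'$ are real by Laguerre's theorem, because $\psi$ is a real entire function of order one with only real zeros. At these points $\rho\psi^2=S>0$, so $\rho(x_j)>0$ and the zeros are simple. Where $x>0$ and $\rho>0$, the function $S/\rho$ has derivative $-\rho'\psi'^2/\rho^2$ and decreases to 1. This gives $|\psi(x_j)|>1$. The residues of $h$ at $\pm x_j$ are therefore $-r_j$, with

$$r_j=\frac{1-F(x_j)/\psi(x_j)}{\rho(x_j)}>0.$$

Since $\psi'=\cos(z-N\pi/2)+O(e^{|y|}/|z|)$, the function $h$ is uniformly bounded on large circles passing midway between its poles. Its partial fraction expansion gives

$$h(iy)=2iy\sum_j\frac{r_j}{y^2+x_j^2}.$$

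On the other hand, (7) gives $h(iy)=i[W-N(N+1)]/2y+o(1/y)$. Consequently $W=N(N+1)+4\sum_jr_j$.

This proves our first central result. For every $N\ge1$,

$$\boxed{\,2\sqrt{N(N+1)}<A_N\tau\le2\sqrt{(N+1)(N+2)}\,} \tag{17}$$

The known value $A_1\tau=\pi$ lies in this interval.

Smooth envelopes come arbitrarily close to the optimum. To see this, consider the map from real $q$ to $a$ modulo $z^N$. Its target has real dimension $N$. At any pulse of order $N$, its differential is

$$\delta a\equiv ib^\#\int_0^1m_x(t)\,\delta q(t)\,dt\pmod{z^N},\qquad m_j=[U(t)^{-1}\sigma_jU(t)]_{21}.$$

The factor $b^\#$ is invertible modulo $z^N$, since $|b(0)|=1$. The $m_j$ start from $(m_x,m_y,m_z)=(1,i,0)$ and obey

$$\dot m_x=-2zm_y,\qquad \dot m_y=2zm_x-2qm_z,\qquad \dot m_z=2qm_y.$$

Suppose a linear functional $\ell$ on polynomials modulo $z^N$ annihilates $m_x(t)$ for all $t$. These equations give in turn $\ell(zm_y)=0$, $\ell(zm_z)=0$ and $\ell(z^2m_x)=0$. Iterating and setting $t=0$, we find $\ell(z^j)=0$ for all $j$. So the differential is onto.

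By the implicit function theorem, **every dense linear space of real envelopes contains pulses of order $N$ with rms amplitude arbitrarily close to $A_N$.** This covers the sine sums of Ref. [1], with sufficiently many terms, and smooth envelopes that vanish near both ends.

Finally, for $B=0$ and $X=N$ we have $u(x)=r+N\ln[|x|/(N+r)]$ on $|x|\le N$, where $r=\sqrt{N^2-x^2}$. This is at most $N\ln(e|x|/2N)$. By (13), every pulse of order $N$ satisfies

$$n_0(\delta)\le\Big(\frac{e\pi}{4N}\frac\delta\Omega\Big)^{2N}. \tag{18}$$

The scaling factor in (1) therefore cannot stay constant. It falls at least as fast as $1/N$, and $e\pi/4N<0.16$ for $N\ge14$.

### B. Precision of synchronization vs broadening

Let $B>0$, let $W$ be the available energy, and put $X_0=\sqrt{B^2+W}$. By (2) and (11), $2\Lambda(X_0,B)=\Gamma\tau$.

Suppose a pulse has worst-case error $\epsilon<1$. The error is positive because $a$ is entire and nonzero. Define $X$ by $2\Lambda(X,B)=\ln(1/\epsilon)$. Equations (8), (12) and (13) give $W\ge J(|a|^2)\ge X^2-B^2$. Thus $X\le X_0$, which means $\epsilon\ge e^{-\Gamma\tau}$.

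For the converse we need an entire solution of (14) with $X$ close to $X_0$. For each $X>B$, let $\psi$ be the Frobenius solution analytic at $B$, with $\psi(B)=0$ and $\psi'(B)=1$. If $\psi(0)=0$ or $\psi'(0)=0$, it has definite parity. It is then analytic at $-B$ too, and hence entire. This happens whenever the continuous angle

$$\vartheta(X)=\arg\big[(X/B)\psi(0)+i\psi'(0)\big]$$

is a multiple of $\pi/2$.

The squared modulus of the bracket is $S(0)$. Differentiating (14) in $X$ gives

$$(\psi'\partial_X\psi-\psi\,\partial_X\psi')'=\frac{2X\psi^2}{B^2-x^2}.$$

We integrate this over $(0,B)$ and obtain

$$BS(0)\frac{d\vartheta}{dX}=\int_0^B\frac{2X^2\psi^2}{B^2-x^2}dx-\psi(0)\psi'(0)\ge2\int_0^B\rho\psi^2dx-\psi(0)\psi'(0)=\int_0^BS\,dx.$$

The last equality is an integration by parts. Since $S$ increases, $d\vartheta/dX\ge1$. Every closed interval of length $\pi/2$ in $X>B$ therefore supplies an entire solution.

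Normalize such a solution as in Sec. III D, and write $\psi_1=\psi'(B)\le1$. On $[0,B)$ we have $\rho\ge1$ and $S\le S(B)=\psi_1^2$. It follows that $\psi'^2+\psi^2\le\psi_1^2$ and $|\psi|\le\psi_1(B-x)$. The profile (16) then obeys

$$\sqrt{n_0}\le|\psi'-i\psi|+(\rho-1)|\psi|\le\psi_1(1+w/B),\qquad |x|\le B. \tag{19}$$

To estimate $\psi_1$, note that on $(B,X)$ the inequality $S>0$ gives $\psi'>\kappa\psi$. Also $\kappa^2\le w/[2B(x-B)]$. Hence the part of $\int_B^X\kappa$ lying within a distance $d_0=2B/w$ of $B$ is at most 2.

If $d_0\ge X-B$, then $\Lambda\le2$ and $\psi_1\le e^{2-\Lambda}$. Otherwise, convexity gives $\psi(B+d_0)\ge\psi_1d_0$, and so

$$\psi_1d_0\,e^{\Lambda-2}\le\psi(X)\le X-B\le w/2B.$$

Put $\mu=2+W/B$. For $w\le W$, both cases give $\psi_1\le e^{2-\Lambda}\mu^2/4$. By (19), the error on the band is at most $e^4\mu^6e^{-2\Lambda(X,B)}/16$.

Assume $W\ge1$. Then $X_0/B=1+W/[B(X_0+B)]\le\mu$, and (11) gives $\partial_X\Lambda\le\pi/2+\ln\mu$ for $X\le X_0$. If $X_0-B>\pi/2$, choose an entire solution with $X\in[X_0-\pi/2,X_0]$. Its pulse has error at most

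$$\tfrac1{16}e^{4+\pi^2/2}\mu^{6+\pi}e^{-\Gamma\tau}\le300\,\mu^{10}e^{-\Gamma\tau},$$

where we used $\mu\ge2$. If $X_0-B\le\pi/2$, then $\Gamma\tau\le\pi^2/2+\pi\ln\mu$. The same bound then exceeds 1 and holds trivially.

This proves our second central result. For all $\Delta>0$ and $A\tau\ge2$,

$$\boxed{\,e^{-\Gamma(A,\Delta)\tau}\le\epsilon_*\le300\Big(2+\frac{A^2\tau}{2\Delta}\Big)^{10}e^{-\Gamma(A,\Delta)\tau}\,} \tag{20}$$

The lower bound holds for all complex envelopes, and a real envelope satisfies the upper bound.

### C. Preparation of superposition states

Let the target be $\chi=\sqrt{1-p}\,|g\rangle+\sqrt p\,|e\rangle$ with $0<p<1$. A relative phase in $\chi$ can be absorbed into a constant phase of $f$. Define

$$c=\sqrt p\,a-\sqrt{1-p}\,b,\qquad d=\sqrt{1-p}\,a+\sqrt p\,b. \tag{21}$$

The error is $|c|^2$. For any pulse, consider the subharmonic function

$$\phi=p\ln\frac{|c|^2}p+(1-p)\ln\frac{|d|^2}{1-p}-2y.$$

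Concavity of the logarithm gives $\phi\le\ln(|a|^2+|b|^2)-2y\le0$ in $\mathbb C_+$. On the imaginary axis the terms linear in $b/a$ cancel, so (7) gives $\phi(iy)=-W/y+o(1/y)$. The Poisson inequality then yields $W\ge-\pi^{-1}\int\phi\,dx$.

Apply (13) to $c$. For order $N$ take $(X,B)=(N,0)$. For worst-case error $\epsilon$ take $2\Lambda(X,B)=\ln(1/\epsilon)$. On the real axis $\phi\le2pu+\ln2$, and integration over $[-X,X]$ gives

$$W\ge p(X^2-B^2)-X. \tag{22}$$

For the converse, start from an inversion pulse with amplitude $a_0$, profile $R$ and energy $W_0$. Set $c=\sqrt p\,a_0$, and let $d$ be the outer factor of $1-pR$.

The function $\ln[(1-pR)/(1-p)]$ is nonnegative. It is integrable because $1-R\le-\ln R$. As in (10), with a suitable phase of $d$,

$$e^{-y}d(iy)=\sqrt{1-p}\,[1+m/y+o(1/y)],\qquad m\ge0.$$

Solving (21) for $a,b$ gives a pair satisfying (9), with $\mathcal W(a)=pW_0-2(1-p)m$. So there is a pulse with error $pR$ and energy at most $pW_0$.

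We now insert the inversion pulses from (17) and (20). In the opposite direction, (22) implies $X\le\sqrt{B^2+W/p}+1/p$. At fixed $A$ and $\Delta$, this bounded shift changes $\Lambda$ by $O(1)$, by (11). Therefore

$$\boxed{\,A_N\tau=2\sqrt p\,N+O(1),\qquad \ln\frac1{\epsilon_*}=\tau\,\Gamma\Big(\frac A{\sqrt p},\Delta\Big)+O(\ln\tau)\,} \tag{23}$$

The first formula holds as $N\to\infty$. The second holds as $\tau\to\infty$ at fixed $A$ and $\Delta$.

### D. Arbitrary single-qubit gates

Write the first column of $V$ as $(e^{-i\gamma}v,\,e^{i\gamma'}s)$, with $s,v\ge0$ and $s^2+v^2=1$. Thus $s=|\langle e|V|g\rangle|$.

*Construction.* Assume first that $s>0$. Take an inversion pulse with profile $R$, outer factor $a_0$ and energy $W_0=J(R)$. Put

$$G(z)=e^{i\gamma/2}a_0(z/2),\qquad C_\pm=\tfrac12\sqrt{1\pm s},\qquad c=C_+G-C_-G^\#.$$

Since $e^{iz/2}G$ is outer, the ratio $\Theta=G^\#/G$ satisfies $|\Theta|\le1$ in $\mathbb C_+$. By (7), $\Theta(iy)=o(1/y)$.

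On the real axis $|\Theta|=1$, so $|C_+-C_-\Theta|^2+|C_++C_-\Theta|^2=1$. Consequently $|c|\le|G|$ there, and

$$1-|c|^2=|C_++C_-\Theta|^2+(1-|G|^2)\,|C_+-C_-\Theta|^2.$$

Let $d\in\mathcal B_{1/2}$ be the outer factor of $1-cc^\#$. The function $C_++C_-\Theta$ has real part at least $C_+-C_->0$, so it is outer. The logarithm of $(1-|c|^2)/|C_++C_-\Theta|^2$ is nonnegative and integrable. With a suitable phase of $d$, we obtain

$$d(iy)=C_+e^{(i\gamma+y)/2}[1+m/y+o(1/y)],\qquad m\ge0.$$

Now define

$$a=v(1-2cc^\#)+(1+s)cd-(1-s)c^\#d^\#,$$

$$b=s(1-2cc^\#)-v(cd+c^\#d^\#).$$

On the real axis, $(\mathrm{Re}\,a,\ \mathrm{Im}\,a,\ b)$ is an orthogonal transform of the unit vector $(1-2|c|^2,\ 2\,\mathrm{Re}\,cd,\ 2\,\mathrm{Im}\,cd)$. Hence $a,b\in\mathcal B_1$ and $aa^\#+bb^\#=1$. Moreover, $\mathrm{Re}(va+sb)=1-2|c|^2$.

At $z=iy$, use $G=e^{(i\gamma+y)/2}[1-W_0/y+o(1/y)]$ and $d^\#=(1-cc^\#)/d$. Up to $o(1/y)$, the three terms of $a$ give

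$$\begin{aligned}e^{-i\gamma-y}a&=\frac{v^2}2\Big(1-\frac{2W_0}y\Big)+\frac{(1+s)^2}4\Big(1-\frac{W_0-m}y\Big)+\frac{(1-s)^2}4\Big(1-\frac{3W_0+m}y\Big)\\&=1-\frac{(2-s)W_0-sm}y.\end{aligned}$$

So $(e^{-i\gamma}a,\,e^{i\gamma'}b)$ satisfies (9). Its pulse has $\frac12\mathrm{tr}\,V^\dagger U=1-2|c|^2$, and therefore

$$\text{gate error}\le4R(x/2),\qquad W\le2(2-s)W_0. \tag{24}$$

A weak limit as $s\to0$ gives (24) for $s=0$ as well.

*Lower bound.* Take any pulse of order $N$, or of worst-case gate error $\epsilon<1$. Put $M=\pm V^\dagger U$, with the sign that makes $\mathrm{tr}\,M$ positive near the origin or on the band. There the function $F=(2-\mathrm{tr}\,M)/4\in\mathcal B_1$ is nonnegative and no larger than the error. Thus (13) applies to $F$, with $(X,B)=(2N,0)$ or with $\Lambda(X,B)=\ln(1/\epsilon)$.

In any orthonormal basis, unitarity gives $|M_{12}|^2\le4F$ on the real axis. By the Poisson inequality, in $\mathbb C_+$,

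$$\ln|\mathrm{tr}(M-I)|\le y+\tilde u+\ln4,\qquad \ln|M_{12}|\le y+\tfrac12\tilde u+\ln2. \tag{25}$$

Choose the basis in which, up to phases, $V^\dagger|g\rangle=(\cos\theta,\sin\theta)$ and $|g\rangle=(\sin\theta,\cos\theta)$. Here $\cos2\theta=s$ and $0\le\theta\le\pi/4$. For a matrix $Y$, define

$$\Psi(Y)=\frac{|\mathrm{tr}\,Y|^{1-s}|Y_{12}|^s}{v^{1-s}[(1+s)/2]^s},$$

omitting factors with exponent zero. This function is homogeneous of degree one, and $\Psi(V^\dagger|g\rangle\langle g|)=1$.

We claim that $\Psi(Y)\le\|Y\|$ for every $Y$ of rank one. Write $Y/\|Y\|$ as an outer product of unit vectors whose components have moduli $(\cos\alpha,\sin\alpha)$ and $(\sin\beta,\cos\beta)$. With $r=\cos(\alpha+\beta)$,

$$|\mathrm{tr}\,Y|\le\|Y\|\sqrt{1-r^2},\qquad |Y_{12}|\le\|Y\|(1+r)/2.$$

The product $(1-r)^{1-s}(1+r)^{1+s}$ is largest at $r=s$, which proves the claim.

Consider the subharmonic function $\phi=\ln\Psi(M-I)-y$. Below, $C$ denotes constants that depend only on $s$. Since $\det M=1$ and $\|M\|\le e^y$, the matrix $e^{-y}(M-I)$ lies within $2e^{-y}$ of a rank-one matrix of norm at most 1. The function $\max(\Psi,1)$ is Lipschitz on bounded sets. Hence

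$$\phi\le Ce^{-y}\quad\text{in }\mathbb C_+. \tag{26}$$

To find $\phi$ on the imaginary axis, write in the original basis

$$U=a\begin{pmatrix}1\\ r_1\end{pmatrix}(1,\ r_2)+a^{-1}|e\rangle\langle e|,\qquad r_1=b/a,\quad r_2=-b^\#/a.$$

The function $\ln\Psi\big(V^\dagger(1,r_1)^T(1,r_2)\big)$ is smooth near $r_1=r_2=0$ and vanishes there. By the claim, it is at most $(|r_1|^2+|r_2|^2)/2$. Its gradient at the origin must therefore vanish, so it is $O(|r_1|^2+|r_2|^2)$. Equation (7) now gives

$$\phi(iy)=-W/2y+o(1/y). \tag{27}$$

Set $h=\phi-(1-s/2)\tilde u$. By (25), $h\le C$ in $\mathbb C_+$. For $|x|\ge2X$, the Poisson formula and (12) give $|\tilde u|\le2X^2y/x^2$. In that region (26) implies $h\le Ce^{-y}+2X^2y/x^2$.

Compose $h$ with the following holomorphic map of the upper half-plane into itself:

$$Z(\zeta)=\zeta+i+2i\ln(1-i\zeta/X).$$

For real $\xi$, we have $|\mathrm{Re}\,Z(\xi)|\ge|\xi|$ and $\mathrm{Im}\,Z(\xi)=1+\ln(1+\xi^2/X^2)$. Use the first bound on $h$ for $|\xi|\le2X$ and the second elsewhere. This gives

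$$\int\max\{h(Z(\xi)),0\}\,d\xi\le CX.$$

The Poisson inequality then yields $h(Z(i\eta))\le CX/\eta$. Here $Z(i\eta)=iy$, with $y/\eta\to1$ as $\eta\to\infty$. Comparison with (12) and (27) gives

$$W\ge(1-s/2)(X^2-B^2)-CX. \tag{28}$$

For order $N$, Eqs. (17), (24) and (28) show that the least energy is $2(2-s)N^2+O(N)$.

For a band, Eq. (28) gives $X\le X_1+C$, where $X_1^2=B^2+W/(1-s/2)$. Conversely, use (24) with an inversion pulse from (20) of half-width $B/2$ and energy at most $W/[2(2-s)]$. Its error exponent is $2\Lambda(X_1/2,B/2)=\Lambda(X_1,B)$, up to $O(\ln\tau)$. In the same limits as in (23), we conclude that

$$\boxed{\,A_N\tau=4\sqrt{1-s/2}\,N+O(1),\qquad \ln\frac1{\epsilon_*}=\frac\tau2\,\Gamma\Big(\frac A{\sqrt{1-s/2}},\Delta\Big)+O(\ln\tau)\,} \tag{29}$$

## V. Discussion

Equation (20) gives the optimal error exponent for every ratio of drive to broadening. The trace formula applied to the band alone gives only the upper bound $\pi A^2/4\Delta$ on the rate. This is the Landau–Zener rate for a sweep across the line, and (2) shows that it is never attained. The true rate approaches it for $A\ll\Delta$. For $A\gg\Delta$ the true rate is much smaller, $\Gamma\simeq A[\ln(4A/\Delta)-1]$.

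Reference [1] suggested that synchronization may be possible with a drive ten times weaker than the broadening. By (20) this is true for the rms amplitude, at any precision. However, an error of $10^{-3}$ then requires $A\tau>(40/\pi)\ln10^3$, which is about 28 times the duration of a rectangular $\pi$-pulse of the same power.

At high order, the cost of a target depends on a single parameter. Relative to inversion at the same duration, a state with excited population $p$ needs the fraction $p$ of the power. The $\pi/2$ excitation proposed in Ref. [1] thus needs one half. A gate needs $2(2-s)$ times the power of inversion. This factor is 2 for NOT, $4-\sqrt2$ for the Hadamard gate, and 4 for every phase gate, including the identity.

All our lower bounds also apply to pulses with peak amplitude at most $A$. For $N=2,3,4$, Eq. (17) gives $A\tau>1.55\pi,\ 2.20\pi,\ 2.84\pi$. These values are consistent with the peak-limited solutions $2\pi,\ 2.44\pi,\ 3.54\pi$ of Ref. [5].

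Our constructions control the mean power only, so we do not determine the sharp constants under a peak constraint. The envelopes are obtained as limits of the recursion in Sec. III B, not in closed form. We have not bounded the number of harmonics needed in a sine sum, and the prefactor in (20) is not optimized.
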